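\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\wt}{wt}
\newcommand{\step}[2]{\medskip\noindent\textbf{#1.} \emph{#2}\par\smallskip\noindent}

\begin{document}

\title[Hamilton cycles in tough regular graphs]{Hamilton cycles in regular graphs beyond the Bollob\'as--H\"aggkvist threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a large $3$-connected $D$-regular graph on $n\le 5D+1$ vertices is Hamiltonian if and only if it is $1$-tough. The bound on $n$ is sharp for every large $D$, and the result contains the theorem of K\"uhn, Lo, Osthus and Staden on the range $n\le 4D$. The proof combines their structural decomposition with a closure operation. The same method settles a conjecture of Broersma, van den Heuvel, Jackson and Veldman for large $n$. It also shows that Hamiltonicity of regular graphs of any fixed positive density can be decided in polynomial time, which answers a question of Patel and Stroh.
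\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how far the degree of a large $3$-connected regular graph can be lowered before toughness stops being the only obstruction to a Hamilton cycle. Here $G$ is \emph{$1$-tough} if $G-S$ has at most $|S|$ components for every non-empty $S\subseteq V(G)$. Every Hamiltonian graph has this property.

In the 1970s, Bollob\'as~\cite{boll} and H\"aggkvist (see~\cite{jackson}) conjectured that a $t$-connected $D$-regular graph on $n\le (t+1)D$ vertices is Hamiltonian. Jackson~\cite{jackson} proved this for $t=2$. K\"uhn, Lo, Osthus and Staden proved it for $t=3$ and large $n$, first approximately~\cite{klos1} and then exactly~\cite{klos2}. For $t\ge4$ the conjecture is false: Jung~\cite{jung} and Jackson, Li and Zhu~\cite{jlz} found non-Hamiltonian $D$-regular graphs on $4D+1$ vertices whose connectivity is linear in $D$. These graphs are not $1$-tough. Recently Shan~\cite{shan} showed that the much stronger assumption of $4$-toughness forces a Hamilton cycle in large (almost) regular graphs of any linear degree. Our main result is that the necessary condition of $1$-toughness suffices up to $5D+1$ vertices.

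\begin{theorem}\label{main}
There is an $n_0$ such that every $3$-connected $1$-tough $D$-regular graph on $n$ vertices with $n_0\le n\le 5D+1$ is Hamiltonian.
\end{theorem}

For $n\le 4D$ the toughness assumption holds automatically (Proposition~\ref{auto}). So Theorem~\ref{main} contains the main theorem of~\cite{klos2}, which is not used in our proof. It also shows that every large counterexample to the case $t=4$ of the Bollob\'as--H\"aggkvist conjecture fails to be $1$-tough. The bound $5D+1$ is sharp, even for graphs of linear connectivity (Proposition~\ref{sharp}).

The method has two further consequences. For the first, take three disjoint cliques, each of order at least three, and add two \emph{junctions}. A junction is either a new vertex joined to all other vertices, or a triangle with one vertex in each clique; two such triangles must be disjoint. Let $\cE$ be the class of spanning subgraphs of the resulting graphs. These are not Hamiltonian, since a Hamilton cycle would need three junctions to pass between the cliques. Broersma, van den Heuvel, Jackson and Veldman~\cite{bhjv} conjectured that, for $D\ge4$, graphs of this kind are the only non-Hamiltonian $2$-connected $D$-regular graphs on $n\le4D$ vertices. They proved this for $n\le 7D/2-7$.

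\begin{theorem}\label{twoconn}
There is an $n_0$ such that every $2$-connected $D$-regular graph on $n$ vertices with $n_0\le n\le 4D$ is Hamiltonian or belongs to $\cE$.
\end{theorem}

The second consequence concerns all linear degrees. Patel and Stroh~\cite{ps} gave a polynomial-time algorithm which decides whether a regular graph of degree at least $\alpha n$ has a cycle missing at most $100\alpha^{-2}$ vertices. They asked whether the same is possible for Hamilton cycles. We show that it is. Call two vertices \emph{twins} if they have the same neighbours among the remaining vertices.

\begin{theorem}\label{alldeg}
For every $\alpha>0$ there is a $C$ such that the following hold for all $D$-regular graphs $G$ on $n$ vertices with $D\ge\alpha n$.
\begin{itemize}
\item[(i)] If $G$ is not Hamiltonian, then it is a spanning subgraph of a non-Hamiltonian graph whose vertex set is a union of at most $C$ sets of pairwise twins.
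\item[(ii)] A deterministic algorithm decides in time $O(n^C)$ whether $G$ is Hamiltonian.
\end{itemize}
\end{theorem}

As in~\cite{klos2}, our arguments need $n$ to be large. In particular, they do not settle the case $t=3$ of the Bollob\'as--H\"aggkvist conjecture for small graphs.

Section~\ref{examples} gives the extremal examples, and Section~\ref{sketch} outlines the proof. The closure operation is developed in Section~\ref{tools}. Section~\ref{pieces} deals with tough graphs which consist of a few simple pieces. Sections~\ref{few} and~\ref{many} treat the two main cases, and the three theorems are deduced in Section~\ref{proofs}.

\section{The extremal examples}\label{examples}

Our construction adds a third dense part and a triangle to the example of~\cite{jlz,jung}.

\begin{proposition}\label{sharp}
Let $D\ge 24$ and $5D+2\le n\le 11D/2$, where $nD$ is even. Then there is a $1$-tough $\lfloor D/4\rfloor$-connected $D$-regular graph $G$ on $n$ vertices which is not Hamiltonian.
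\end{proposition}

\begin{proof}
Take disjoint sets with $|A|=D$, $|B|=D-1$, $|V_1|=n-4D-1$ and $|V_2|=|V_3|=D+1$. Add all edges between $A$ and $B$. Put $m_2=m_3:=2\lfloor D/6\rfloor$ and $m_1:=D-2m_2$. Then $D/4\le m_i\le D/2$ and $m_i\equiv D|V_i| \pmod 2$.

On $V_i$ take a graph with all degrees $D$, except for one vertex of degree $D-1$ if $D|V_i|$ is odd. Greedily delete a path of length two and a matching, so that one vertex $u_i$ has degree $D-2$, exactly $m_i$ vertices have degree $D-1$, and the rest have degree $D$. Add the triangle $u_1u_2u_3$, and match $A$ to the $D$ vertices of degree $D-1$ in $U:=V_1\cup V_2\cup V_3$. The resulting graph $G$ is $D$-regular.

Any two vertices of $V_i$ have at least $D/4$ common neighbours in $V_i$, and $m_i\ge D/4$. So $G$ is $\lfloor D/4\rfloor$-connected. A Hamilton cycle would give a cover of $G-A$ by at most $D$ disjoint paths, and hence a Hamilton path of $G[U]$. This is impossible, as each of the three sets $V_i\setminus\{u_i\}$ would contain an end of this path.

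Each $G[V_i]$ has minimum degree at least $(|V_i|+1)/2$, and so is Hamilton-connected. Thus there are two disjoint paths with ends in $A$ whose interiors are $V_1\cup V_2$ and $V_3$. It follows that $G-v$ is Hamiltonian for every $v\in B$. So if $G-S$ has more than $|S|\ge1$ components, then every $v\in B$ is an isolated vertex of $G-S$. Hence $S=A\cup S'$ with $S'\subseteq U$. A set $V_i$ which meets $S'$ contributes at most $|S'\cap V_i|$ components, and those $V_i$ which avoid $S'$ lie in one component. So $G-S$ has at most $|B|+|S'|+1=|S|$ components, a contradiction.
\end{proof}

The next observation shows that toughness is no restriction for $3$-connected graphs with $n\le 4D$.

\begin{proposition}\label{auto}
Let $G$ be a connected $D$-regular graph on $n\le 4D$ vertices, and let $S$ be a set of $s\ge3$ vertices. Then $G-S$ has at most $s$ components.
\end{proposition}

\begin{proof}
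Suppose not. Call a component \emph{small} if it has $c\le D$ vertices. Then $c\ge D+1-s$, and the component sends at least $c(D+1-c)\ge D$ edges to $S$. Every component sends an edge to $S$, so at most $s-1$ components are small. Hence two or three components are not small. If there are three, then there is also a small one, and $n\ge 3(D+1)+s+(D+1-s)>4D$. If there are two, then
\[
n\ge 2(D+1)+s+(s-1)\max\{1,D+1-s\}\ge 4D+1. \qedhere
\]
\end{proof}

\section{Sketch of the proof}\label{sketch}

By~\cite{klos1}, a dense regular graph $G$ splits into $k$ robust expanders and $\ell$ almost balanced bipartite robust expanders. If $n\le 5D+1$, then $k+2\ell\le5$. To find a Hamilton cycle it is enough to find a small path system which connects these parts and also corrects the imbalance of the bipartite ones. Meeting both requirements at once is the main difficulty in~\cite{klos2}.

We separate the two requirements by giving up regularity. First we show that each part can be filled in to a clique or a complete bipartite graph without creating a Hamilton cycle. We then pass to an edge-maximal non-Hamiltonian supergraph $H$. In $H$, a vertex with many neighbours in a class is adjacent to all of it, so vertices can be moved between classes at no cost. (Moving vertices of high degree is considered in~\cite[Section~7.1.1]{klos2}, where it is explained why this runs into difficulties in $G$ itself.) The regularity of $G$ supplies enough movable vertices to make the imbalance bounded. This already leads to Theorem~\ref{alldeg}.

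If $k+\ell\le3$, further moves remove the imbalance, apart from two parity obstructions. Toughness and $3$-connectivity then give a Hamilton cycle. If $\ell=0$, we apply a theorem of Bigalke and Jung. In the remaining case $(k,\ell)=(3,1)$, we show that $H$ has the structure of the example in Proposition~\ref{sharp}, which needs at least $5D+2$ vertices.

\section{Notation, definitions and general tools}\label{tools}

\subsection{General notation}

For vertex sets $X,Y$, let $e_G(X,Y):=\sum_{x\in X}|N_G(x)\cap Y|$. We say that $X$ is \emph{complete to} $Y$ if every $x\in X$ is adjacent to every vertex of $Y\setminus\{x\}$. A \emph{neighbour} of $X$ is a vertex outside $X$ which is adjacent to a vertex of $X$. We write $X+v$ and $X-v$ for $X\cup\{v\}$ and $X\setminus\{v\}$. A \emph{path system} is a union of vertex-disjoint non-trivial paths. The notation $a\ll b$ means that $a>0$ is sufficiently small in terms of $b$.

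By K\"onig's theorem, if the vertex set of a $t$-connected graph is split into two sets of size at least $t$, then there is a matching of size $t$ between them. We use this without further comment.

\subsection{Robust partitions and frames}

A \emph{paired partition} $\cF$ is a partition of a vertex set into \emph{classes}, together with an involution $L\mapsto L^*$ on the classes. The sets $L\cup L^*$ are its \emph{blocks}. It has \emph{type} $(k,\ell)$ if $k$ blocks consist of one class and $\ell$ blocks consist of two. If $\cF$ has $r$ classes, we put
\[
m(\cF):=\sum_L\max\{0,|L|-|L^*|\}\quad\text{and}\quad h(\cF):=2r^4(m(\cF)+1).
\]
We call $m(\cF)$ the \emph{imbalance}. A pair of distinct vertices is \emph{good} if one lies in some class $L$ and the other in $L^*$, and \emph{bad} otherwise. We say that $\cF$ is a \emph{frame} of a graph $H$ if every good pair is an edge of $H$. The graph $G+\cF$ is obtained from $G$ by adding all good pairs.

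A \emph{skeleton} is a non-empty path system $\cP$ with the following properties.
\begin{itemize}
\item[(K1)] Form a multigraph on the set of blocks, with one edge (or loop) for each path of $\cP$, joining the blocks which contain its ends. This multigraph is connected and all its degrees are even.
\item[(K2)] Every class $L$ satisfies $\sum_{v\in L}d_{\cP}(v)-\sum_{v\in L^*}d_{\cP}(v)=2(|L|-|L^*|)$.
\end{itemize}
Good edges contribute nothing to the left-hand side of (K2). The following theorem collects what we need from the work of K\"uhn, Lo, Osthus and Staden.

\begin{theorem}[\cite{klos1}]\label{klos}
Let $1/n\ll\eps\ll\alpha$, and let $G$ be a $D$-regular graph on $n$ vertices with $D\ge\alpha n$. Then there are a paired partition $\cF$ of $V(G)$ and a number $\beta\in[n^{-1/2},\eps]$ such that
\begin{itemize}
\item[(R1)] every class has size at least $D-\beta n$, and $m(\cF)\le\eps\beta n$;
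\item[(R2)] at most $\beta n^2$ edges of $G$ are bad;
\item[(R3)] if $G$ contains a skeleton with at most $\beta n$ vertices, then $G$ is Hamiltonian.
\end{itemize}
\end{theorem}

We indicate how to read this off from the statements reproduced in~\cite[Section~4]{klos2}, using the numbering there. Theorem~4.4 gives a robust partition with parameters satisfying $1/n\ll\rho\ll\nu\ll\tau\ll\eps$. Each robust expander component is a class with $L=L^*$, and the two sides of each bipartite component are paired. Put $\beta:=2\sqrt\rho$. Then (R1) and (R2) follow from conditions (C1)--(C3), (E1) and (D7) in the definition of a robust partition. By Proposition~4.5 and the remark preceding it, the partition is a weak robust partition with $\beta$ in place of $\rho$. Lemmas~4.9 and~4.10 now give (R3).

Our first lemma shows that a Hamilton cycle never needs many bad edges. For partitions into cliques, statements of this kind are known (see e.g.~\cite{cfgkz}).

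\begin{lemma}\label{fewbad}
Let $\cF$ be a frame of $H$. If $H$ has a Hamilton cycle through an edge $e$, then it has one through $e$ with at most $h(\cF)$ bad edges.
\end{lemma}

\begin{proof}
Let $\cF$ have $r$ classes and imbalance $m$. Choose a Hamilton cycle $C$ through $e$ with as few bad edges as possible, and orient it. Define a directed multigraph on the classes by adding an arc from $L^*$ to $M$ for every edge of $C$ directed from $L$ to $M$. Then $M$ has indegree $|M|$ and outdegree $|M^*|$, and the loops correspond to the good edges. Delete the loops and the arc of $e$. Then delete every set of parallel arcs whose multiplicity is at most $r$. Call the result $\Gamma$.

We deleted at most $r^3+1$ arcs other than loops. So $\sum_M\max\{0,d_\Gamma^+(M)-d_\Gamma^-(M)\}\le m+r^3+1$. If $\Gamma$ is acyclic, then it decomposes into at most this many directed paths. In this case $C$ has at most $r(m+r^3+1)\le h(\cF)$ bad edges, as required.

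So suppose that $M_1\dots M_s$ is a directed cycle in $\Gamma$, with indices modulo $s$. Say that an edge of $C-e$ has colour $i$ if it is directed from $M_i^*$ to $M_{i+1}$. Each colour occurs at least $s+1$ times. Walk along $C-e$ until some colour has occurred twice. Select these two edges, discard their colour, and start afresh from the current position. Each round passes at most one edge of every other remaining colour. So for every $i$ we select two edges $x_iy_i$ and $x_i'y_i'$ of colour $i$, with no selected edge between $y_i$ and $x_i'$.

Let $\sigma$ be the successor permutation of $C$. Redefine $\sigma(x_{i+1}):=y_i$ and $\sigma(x'_{i+1}):=y'_i$ for all $i$. Then, for each $i$ in turn, exchange these two values if $y_i$ and $y_i'$ lie in different cycles of $\sigma$. Such an exchange merges the two cycles. At the end, $x_{i+1},x'_{i+1},y_i,y_i'$ lie in one cycle. This cycle contains $x_i'$, since the segment from $y_i$ to $x_i'$ is unchanged, and so it contains $y_{i-1}$. Every cycle of $\sigma$ contains some $y_i$ or $y_i'$, so $\sigma$ is a single cycle. As $x_{i+1},x_{i+1}'\in M_{i+1}^*$ and $y_i,y_i'\in M_{i+1}$, we have replaced $2s$ bad edges by good ones. This contradicts the choice of $C$.
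\end{proof}

\begin{lemma}\label{skeleton}
Let $\cF$ be a frame of $H$ whose classes have size at least $5h(\cF)$. If $H$ is Hamiltonian, then either every good edge is a skeleton, or $H$ has a skeleton consisting of at most $h(\cF)$ bad edges. Conversely, if $H$ has a skeleton with at most $h(\cF)$ edges, then $H$ is Hamiltonian.
\end{lemma}

\begin{proof}
Let $\cP$ consist of the bad edges of a Hamilton cycle $C$ given by Lemma~\ref{fewbad}. If $\cP$ is empty, then there is one block and $m(\cF)=0$, so every good edge is a skeleton. Otherwise, each segment of $C$ between consecutive paths of $\cP$ lies in one block, and each block contains such a segment. This gives (K1). The identity in (K2) holds for $C$, and hence for $\cP$.

Conversely, take a skeleton. By (K1), its paths can be oriented and cyclically ordered so that each ends in the block in which the next begins. Join consecutive paths by paths of two or three good edges through unused vertices. The resulting cycle has a good edge in every block. By (K2), it misses equally many vertices of $L$ and $L^*$ for every $L$. So the missing vertices of each block can be inserted into a good edge.
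\end{proof}

\begin{corollary}\label{fill}
In the situation of Theorem~\ref{klos}, if $G+\cF$ is Hamiltonian, then so is $G$.
\end{corollary}

\begin{proof}
By (R1) there are at most $2/\alpha$ classes, and $h(\cF)\le\beta n/2$. All bad edges of $G+\cF$ belong to $G$, and $G$ has a good edge by (R2). Now apply Lemma~\ref{skeleton} and (R3).
\end{proof}

\subsection{A closure operation}

We say that a vertex \emph{sees} a class $L$ if it is complete to $L$. Thus, in a frame, every vertex of $L^*$ sees $L$. The next lemma is in the spirit of the Bondy--Chv\'atal closure~\cite{bc}.

\begin{lemma}\label{closure}
Let $\cF$ be a frame of $H$, let $h:=h(\cF)$, and let $u,w$ be distinct non-adjacent vertices. Suppose that one of the following holds.
\begin{itemize}
\item[(i)] For some class $L$, the vertex $u$ has more than $h$ neighbours in $L$ and $w$ sees $L^*$.
\item[(ii)] There is a matching of more than $2h+2$ edges between the class $L$ of $u$ and the class $M$ of $w$, where possibly $L=M$.
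\end{itemize}
If $H+uw$ is Hamiltonian, then so is $H$.
\end{lemma}

\begin{proof}
Suppose that $H+uw$ is Hamiltonian but $H$ is not. By Lemma~\ref{fewbad}, $H$ has a Hamilton path $P=v_1\dots v_n$ from $u$ to $w$ with at most $h$ bad edges. In case (i), $u$ has a neighbour $v_i\in L$ such that $v_{i-1}v_i$ is good. Then $v_{i-1}\in L^*$, so $v_1\dots v_{i-1}v_n\dots v_iv_1$ is a Hamilton cycle.

In case (ii), choose an edge $u'w'$ with $u'\in L$ and $w'\in M$ which avoids $u$, $w$ and the ends of all bad edges of $P$. The successor $x$ of $u'$ lies in $L^*$. Replacing $u'x$ by $ux$ gives a Hamilton path from $u'$ to $w$, on which both edges at $w'$ are still good. The same operation at the other end gives a Hamilton path from $u'$ to $w'$, and hence a Hamilton cycle.
\end{proof}

We call $H$ \emph{closed} with respect to $\cF$ if no non-adjacent pair satisfies (i) or (ii). An edge-maximal non-Hamiltonian graph is closed with respect to each of its frames. If $H$ is closed and all classes have size greater than $h+1$, then the following hold.
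\begin{itemize}
\item[(S1)] A vertex which does not see $L$ has at most $h$ neighbours in $L$.
\item[(S2)] If $u$ sees $L$ and $w\ne u$ sees $L^*$, then $uw$ is an edge.
\item[(S3)] If $L$ is not complete to $M$, then some set of at most $4h+4$ vertices covers all edges between $L$ and $M$.
\end{itemize}
To \emph{move} a vertex which sees $L$ is to transfer it to $L^*$. By (S2), moving any set of vertices simultaneously gives another frame of $H$.

Let $Z(L,M)$ consist of the vertices of $L$ which see $M$ and the vertices of $M$ which see $L$. A vertex of the first kind can be moved to $M^*$, and one of the second kind to $L^*$. Either move changes the differences $|N|-|N^*|$ in the same way as transferring a vertex from $L$ to $M^*$. If $G\subseteq H$ is $D$-regular, then (S1) and (S3) imply that
\begin{equation}\label{light}
e_G(L,M)\le 2D|Z(L,M)|+2h(4h+4).
\end{equation}

\subsection{Balancing a frame}

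Flow arguments have been used to construct balancing path systems by Gruslys and Letzter~\cite{gl} and by Lo, Patel and Y{\i}ld{\i}z~\cite{lpy}. We use a similar count to find movable vertices.

\begin{lemma}\label{balance}
Let $1/n\ll\eps\ll\alpha$. Let $H$ be a graph on $n$ vertices with a spanning $D$-regular subgraph $G$, where $D\ge\alpha n$. Suppose that $H$ is closed with respect to a frame with $r$ classes, each of size at least $D/2$, whose imbalance $m$ satisfies $4r^4\le m\le\eps n$. Then the imbalance can be reduced by moving fewer than $r$ vertices.
\end{lemma}

\begin{proof}
Note that $r\le2/\alpha$ and $h\le 4r^4m$. Draw an arc from $L$ to $M^*$ whenever $|Z(L,M)|\ge r$. If there is no such arc, then \eqref{light} gives
\[
e_G(L,M)\le 2rD+256r^8m^2<mD/r^3 .
\]
Choose $L_0$ with $|L_0|-|L_0^*|\ge m/r$, and let $\cR$ be the set of classes reachable from $L_0$. Counting the edges of $G$ at these classes gives
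\[
D\sum_{L\in\cR}|L|<D\sum_{L\in\cR}|L^*|+mD/r .
\]
So some $L_1\in\cR$ has $|L_1|<|L_1^*|$. Take a directed path from $L_0$ to $L_1$. For each of its arcs $LM^*$, move a different vertex of $Z(L,M)$. The total effect on the differences is that of transferring one vertex from $L_0$ to $L_1$. This reduces the imbalance, also when $L_1=L_0^*$, because $|L_0|-|L_0^*|\ge2$.
\end{proof}

\begin{corollary}\label{structure}
Let $1/n\ll\eps\ll\alpha$, and let $G$ be a non-Hamiltonian $D$-regular graph on $n$ vertices with $D\ge\alpha n$. Then $G$ is a spanning subgraph of an edge-maximal non-Hamiltonian graph $H$ which has a frame with $r$ classes, each of size at least $(1-\eps)D$, and with imbalance less than $4r^4$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{klos} with $\eps^2$ in place of $\eps$. By Corollary~\ref{fill}, we can extend $G+\cF$ to an edge-maximal non-Hamiltonian graph $H$. Now apply Lemma~\ref{balance} repeatedly. At most $r\eps^2n$ vertices are moved altogether, so the classes remain large enough.
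\end{proof}

\subsection{The setting for $n\le 5D+1$}\label{setting}

In Sections~\ref{few} and~\ref{many} we assume that $1/n\ll\eps\ll1$, and that $G$ is a $1$-tough non-Hamiltonian $D$-regular graph on $n\le5D+1$ vertices. We fix $H$ and a frame as in Corollary~\ref{structure}. Then $H$ is $1$-tough, and the type of the frame satisfies $k+2\ell\le5$. Adjacency refers to $H$ unless $G$ is mentioned.

If the union of two self-paired classes, or of a pair $L\neq L^*$, is a clique, we may \emph{merge} the two into one self-paired class. We only consider frames obtained from the fixed one by merging and by $O(1)$ moves, and we call these \emph{tame}. Here and below, $O(1)$ stands for an absolute constant, independent of $\eps$ and $n$. A tame frame has $h=O(1)$, its classes have size at least $(1-2\eps)D$, and it satisfies (S1)--(S3).

\begin{proposition}\label{count}
The following hold for every tame frame.
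\begin{itemize}
\item[(i)] Let $\cR$ be a set of classes with $\sum_{L\in\cR}(|L|-|L^*|)>0$. Then $Z(L,M)\ne\emptyset$ for some $L\in\cR$ and some $M$ with $M^*\notin\cR$.
\item[(ii)] Let $U$ be the union of the self-paired classes $K_1,\dots,K_k$. Let $T\subseteq U$ be a set of size $O(1)$ which covers all edges between different $K_i$. If $c\in\{1,2\}$ and $|U|\le k(D+1)-c$, then $e_G(U\setminus T,V(G)\setminus U)\ge(c-1/2)D$.
\end{itemize}
\end{proposition}

\begin{proof}
In (i), regularity shows that the sum of $e_G(L,M)$ over all such pairs is at least $D$. So (i) follows from~\eqref{light}.

In (ii), every vertex of $K_i\setminus T$ has at least $c_i:=\max\{0,D+1-|K_i\setminus T|\}$ neighbours in $G$ which lie in $T$ or outside $U$. We have $\sum_i c_i\ge c+|T|$. So the number of edges in question is at least $(c+|T|)(1-3\eps)D-|T|D\ge(c-1/2)D$.
\end{proof}

\section{Graphs consisting of few pieces}\label{pieces}

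Regularity plays no role in this section. All cliques, pieces and sides of complete bipartite graphs named in the statements are assumed to have at least $100$ vertices.

\subsection{Pieces and handles}

Given disjoint sets $A,B$ and a graph $\cQ$, put
\[
\wt(\cQ):=\sum_{v\in A}d_{\cQ}(v)-\sum_{v\in B}d_{\cQ}(v).
\]

\begin{proposition}\label{centre}
Let $\cQ$ be a path system in the complete graph on $A\cup B$ with $\wt(\cQ)=2(|A|-|B|)$. Then $\cQ$ extends to a cycle with vertex set $A\cup B$ by adding edges between $A$ and $B$.
\end{proposition}

\begin{proof}
Regard the uncovered vertices as trivial paths. By assumption, there are as many paths with both ends in $A$ as with both ends in $B$. Arrange these alternately in a cyclic order, and insert the paths which have one end on each side.
\end{proof}

A \emph{piece} of a graph $H$ is a vertex set $K$, partitioned into \emph{ports}, such that
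\begin{itemize}
\item[(P1)] any two vertices in different ports are the ends of a Hamilton path of $H[K]$;
\item[(P2)] $H[K]-\Pi$ has at least $|\Pi|$ components for every port $\Pi$.
\end{itemize}
The following three kinds of pieces are called \emph{standard}. Properties (P1) and (P2) are immediate in each case.
\begin{itemize}
\item A \emph{clique}, whose ports are its vertices.
\item An \emph{even piece} $A\cup B$, where $|A|=|B|$ and $A$ is complete to $B$. A side is a port if the other side is independent. Otherwise each of its vertices is a port.
\item An \emph{odd piece}, which consists of an even piece and one more vertex complete to it. Its ports are its vertices.
\end{itemize}

A \emph{handle} of a piece $K$ is a pair $\{x,y\}$ of distinct vertices outside $K$ which are adjacent to vertices in two different ports, respectively. In this case there is a path from $x$ to $y$ with interior $K$. We will apply Proposition~\ref{centre} with handles as edges of $\cQ$, and then replace them by these paths.

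\begin{proposition}\label{handles}
Let $K$ be a piece of a $1$-tough graph $H$, with at least three vertices outside $K$.
\begin{itemize}
\item[(i)] At least two ports of $K$ have a neighbour outside $K$, and $K$ has a handle.
\item[(ii)] If $\{x,y\}$ is a handle and $p$ is a neighbour of $K$, then $\{p,x\}$ or $\{p,y\}$ is a handle.
\item[(iii)] If $H$ is $3$-connected, then $K$ has at least two handles. If moreover $K$ is a clique, then every neighbour of $K$ lies in at least two handles.
\end{itemize}
\end{proposition}

\begin{proof}
If all edges leaving $K$ start in one port $\Pi$, then $H-\Pi$ has more than $|\Pi|$ components. Also $K$ has at least two neighbours, as $H$ is $2$-connected. So the bipartite adjacency graph between the ports and the neighbours of $K$ has a matching of size two. This proves (i). Part (ii) is immediate from the definition.

The first part of (iii) follows by applying (ii) to a third neighbour of $K$. For the second, take a matching of size three leaving $K$. By exchanging one edge if necessary, we may assume that it covers the given neighbour. Any two of its ends outside $K$ form a handle.
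\end{proof}

\begin{lemma}\label{star}
Let $H$ be a $1$-tough graph with vertex partition $A,B,V,K$. Suppose that $A$ is complete to $B$ and $|A|=|B|+1$, and that the clique $V$ and the piece $K$ have distinct handles inside $A$. If $H$ is $3$-connected or $V$ is complete to $A$, then $H$ is Hamiltonian.
\end{lemma}

\begin{proof}
Fix the two handles. Since $H-A$ has at most $|B|+1$ components, some edge $f$ joins two of the sets $V$, $K$ and $\{b\}$ with $b\in B$. If $f\subseteq B$, apply Proposition~\ref{centre} to $f$ and the two handles. If $f$ joins $b\in B$ to $V\cup K$, use Proposition~\ref{handles}(ii) to replace one of the handles by a handle joining $b$ to $A$. Again Proposition~\ref{centre} applies. So we may assume that there are no edges of these two kinds.

Let $uw$ be an edge with $u\in V$ and $w\in K$. For some $x$ in the handle of $K$, there is a path from $u$ to $x$ with interior $K$. If some edge joins $V-u$ to $A-x$, we obtain a path with ends in $A$ and interior $V\cup K$, and Proposition~\ref{centre} applies. So we may assume that $\{u,x\}$ covers all edges between $V$ and $A$, for every choice of $uw$. In particular, $V$ is not complete to $A$, so $H$ is $3$-connected.

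As $H-\{u,x\}$ is connected, there is an edge $u'w'$ with $u'\in V-u$ and $w'\in K$. This gives a second cover $\{u',x'\}$, with $x'$ in the handle of $K$. Both covers meet each of two disjoint edges from $V$ to its handle. Since $u\ne u'$, this handle is $\{x,x'\}$. So it equals the handle of $K$, a contradiction.
\end{proof}

\subsection{Three pieces}

Suppose that $V(H)$ is partitioned into three pieces. Then $H$ is Hamiltonian in each of the following situations:
\begin{itemize}
\item[(H1)] one piece is a clique, and the other two have distinct handles inside it;
\item[(H2)] there are three edges, one between each two pieces, whose ends lie in six different ports.
\end{itemize}

\begin{lemma}\label{fan}
Let $H$ be $3$-connected, $1$-tough and non-Hamiltonian. Suppose that $V(H)$ is partitioned into a clique $V$ and two pieces, each of which has a neighbour in $V$. Then the two pieces can be named $K,K'$ so that, for some $u\in V$, some port $A$ of $K$ with $|A|\ge2$ and some port $\Pi$ of $K'$, the following hold.
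\begin{itemize}
\item[(i)] Every edge joining two of the sets $K\setminus A$, $V$, $K'$ has both ends in $(K\setminus A)\cup\{u\}\cup\Pi$.
\item[(ii)] Both $u$ and $\Pi$ have a neighbour in $K\setminus A$.
\item[(iii)] If $p,q\in K\setminus A$ are neighbours of $u$ and $\Pi$ respectively, then there are distinct $a,a'\in A$ such that $\{p,a\}$ is a handle of $V$ and $\{q,a'\}$ is a handle of $K'$.
\end{itemize}
\end{lemma}

\begin{proof}
There is an edge between the two pieces, since otherwise Proposition~\ref{handles}(iii) gives (H1). A \emph{fan} is a matching $\{xv,x'v',yu\}$ in which $v,v',u\in V$, the vertices $x,x'$ lie in one piece $K$, and $y$ lies in the other piece $K'$. A fan exists: take a matching of size three leaving $V$, and exchange one edge if it meets only one of the pieces.

We claim that $x$ and $x'$ lie in the same port in every fan. Suppose not. Since (H2) fails, every edge between $K$ and $K'$ meets the port of $y$. By Proposition~\ref{handles}(i), some $y'$ in another port of $K'$ has a neighbour $u'\in V$. If $u'\ne u$, then the handles $\{v,v'\}$ and $\{u,u'\}$ give (H1). If $u'=u$, then $y'u$, an edge between $K$ and $K'$, and one of $xv,x'v'$ give (H2). This proves the claim.

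Fix a fan. Let $A$ be the port of $x$ and $x'$, and let $\Pi$ be the port of $y$. There is no edge from $K\setminus A$ to $V-u$, by the claim. There is none from $K\setminus A$ to $K'\setminus\Pi$, since (H2) fails. So by Proposition~\ref{handles}(i), the hypothesis of at least one of the following statements holds.
\begin{itemize}
\item[(a)] If $\Pi$ has a neighbour in $K\setminus A$, then there is no edge from $K'\setminus\Pi$ to $V$. Indeed, these two edges and one of $xv,x'v'$ would give (H2).
\item[(b)] If $u$ has a neighbour in $K\setminus A$, then there is no edge from $K'$ to $V-u$. Indeed, these two edges and one of $xv,x'v'$ would form a fan contradicting the claim.
\end{itemize}
If only the first hypothesis holds, then $H-(A\cup\Pi)$ has at least $|A|+|\Pi|+1$ components by (P2). If only the second holds, then $H-(A+u)$ has at least $|A|+2$ components. So both hold, which proves (i) and (ii).

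By (i) and Proposition~\ref{handles}(i), the set $K'\setminus\Pi$ has a neighbour $a'\in A$. Any $a\in\{x,x'\}\setminus\{a'\}$ now satisfies (iii).
\end{proof}

\begin{lemma}\label{three}
Let $H$ be $1$-tough, and suppose that $V(H)$ is partitioned into standard pieces. Then $H$ is Hamiltonian if there are at most two pieces. The same holds if there are three pieces, one of them is a clique, and $H$ is $3$-connected.
\end{lemma}

\begin{proof}
A single standard piece is Hamiltonian. If there are two pieces, then Proposition~\ref{handles}(i) gives two edges between them with ends in four different ports, and we apply (P1).

So let the pieces be $V,K,K'$, where $V$ is a clique, and suppose that $H$ is not Hamiltonian. If both $K$ and $K'$ have a neighbour in $V$, apply Lemma~\ref{fan}. Then $K$ is an even piece with side $A$, and Proposition~\ref{centre} applies to the two handles in Lemma~\ref{fan}(iii). Hence we may assume that all neighbours of $V$ and of $K'$ lie in $K$. Choose distinct handles $e$ of $V$ and $e'$ of $K'$. By (H1), $K$ is not a clique. In each remaining case we find a Hamilton cycle or contradict toughness.

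\step{Case 1}{$K$ is an odd piece, with sides $A,B$ and additional vertex $z$.}
If $e\cup e'$ lies in $A+z$ or in $B+z$, apply Lemma~\ref{star}. Otherwise count the four ends of $e,e'$ with multiplicity. By symmetry, either exactly one lies in $B$, or two lie in each of $A$ and $B$. In the latter case, add an edge from $z$ to an unused vertex of $A$. In both cases Proposition~\ref{centre} applies with sides $A+z$ and $B$.

\step{Case 2}{$K$ is an even piece with sides $A,B$.}
Call a handle \emph{mixed} if it meets both sides. By Proposition~\ref{handles}(ii), a piece with neighbours on both sides has a mixed handle. If $V$ has neighbours on both sides, then it has two mixed handles, because some matching of size three leaving $V$ meets both sides. Proposition~\ref{centre} applies to distinct mixed handles of $V$ and $K'$. So we may write $\{V,K'\}=\{X,Y\}$ and assume that all neighbours of $X$ lie in $A$. By Proposition~\ref{centre} again, $Y$ has no handle inside $B$.

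If $Y$ has no neighbour in $B$, then $B$ spans at least two edges, because $H-A$ has at most $|B|$ components. Apply Proposition~\ref{centre} to $e$, $e'$ and two such edges.

So $Y$ has a neighbour in $B$, and hence a mixed handle. Then $B$ is independent, or we could use this handle, a handle of $X$ and an edge inside $B$. Since $Y$ has no handle inside $B$, the edges between $B$ and $Y$ all meet one vertex of $B$ or all meet one port $\Pi$ of $Y$. In the first case $H-A$ has at least $|B|+1$ components. In the second, $H-(A\cup\Pi)$ has at least $|B|+|\Pi|+1$ components. Both contradict toughness.
\end{proof}

For Theorem~\ref{twoconn} we need the following fact. It is essentially known (cf.~\cite{bj,wm}), and we include a short proof.

\begin{lemma}\label{cliques}
If $H$ is $1$-tough and non-Hamiltonian, and $V(H)$ is partitioned into three cliques $K_1,K_2,K_3$, then $H\in\cE$.
\end{lemma}

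\begin{proof}
Suppose first that no two of the cliques are joined by two disjoint edges. Then the edges between any two of them form a star. By $2$-connectivity, each $K_i$ contains two distinct vertices $v_{ij}$ ($j\ne i$) such that $v_{ij}$ has a neighbour in $K_j$. The pairs $v_{ij}v_{ji}$ are edges, and they give (H2).

So we may assume that there are disjoint edges $u_1u_2$ and $w_1w_2$ with $u_i,w_i\in K_i$. We claim that every handle $f$ of $K_3$ covers all edges between $K_1$ and $K_2$. If $f$ meets both cliques, this holds because (H2) fails. If $f\subseteq K_1$, say, then $K_2$ has no handle in $K_1$ other than $f$, because (H1) fails. So $f=\{u_1,w_1\}$, and the claim follows from Proposition~\ref{handles}(ii).

By the claim and Proposition~\ref{handles}(ii), the neighbours of $K_3$ form non-empty sets $J\subseteq\{u_1,u_2\}$ and $J'\subseteq\{w_1,w_2\}$, and its handles are precisely the pairs meeting both. Hence every edge between $K_1$ and $K_2$ contains $J$ or $J'$. If $|J|=1$, use its vertex as a junction. If $|J|=2$, then $u_1$ and $u_2$ have the same unique neighbour $u_3\in K_3$, since $J$ is not a handle. In this case use the triangle $u_1u_2u_3$. Treat $J'$ in the same way. If we obtain two triangles, then they are disjoint, as $K_3$ has a handle.
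\end{proof}

\section{$k+\ell\le3$: At most three blocks}\label{few}

We return to the setting of Section~\ref{setting}. The goal of this section is the following lemma.

\begin{lemma}\label{fewblocks}
Every tame frame has at least three blocks. If $G$ is $3$-connected, then every tame frame has at least four blocks.
\end{lemma}

\begin{proof}
Suppose that some tame frame violates this. We have $\ell\le2$, and $k\ge1$ if there are three blocks. So Lemma~\ref{three} gives a contradiction if we can make all blocks into standard pieces. In particular, we may assume that $\ell\ge1$.

Let $W_j=A_j\cup B_j$ be the blocks with two classes, and put $d_j:=|A_j|-|B_j|$. Move at most two vertices at a time for as long as this reduces $\Phi:=\sum_jd_j^2$. Then name the classes so that each $d_j\ge0$, and $d_1\ge d_2$ if $\ell=2$. If $d_j=0$, then $W_j$ is an even piece. If $d_j\ge1$, the choice of the frame has two consequences:
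\begin{itemize}
\item[(a)] $Z(A_j,M)=\emptyset$ for every self-paired class $M$;
\item[(b)] if $Z(A_j,A_j)\ne\emptyset$, then $d_j=1$, and so $W_j$ is an odd piece.
\end{itemize}
Together with Proposition~\ref{count}(i), these settle the case $\ell=1$. So let $\ell=2$, and let $V$ be the self-paired class, if there is one. If $d_1\ge d_2+2$, then the move given by Proposition~\ref{count}(i) with $\cR=\{A_1\}$ reduces $\Phi$. As we are done if $d_1=0$, two cases remain.

\step{Case 1}{$d_2\ge1$.}
Here $Z(A_1,A_2)=\emptyset$, by the choice of the frame. Apply Proposition~\ref{count}(i) with $\cR=\{A_1,A_2\}$. By (a) and (b), we may assume that $d_2=1$ and that some $z\in A_2$ sees $A_2$. Now $Z(A_1,B_2)=\emptyset$, since moving one of its vertices together with $z$ would change $(d_1,1)$ into $(d_1-1,0)$. So Proposition~\ref{count}(i) with $\cR=\{A_1\}$ gives $Z(A_1,A_1)\ne\emptyset$. Thus both $W_j$ are odd pieces.

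\step{Case 2}{$(d_1,d_2)=(1,0)$.}
We may assume that $Z(A_1,A_1)=\emptyset$. By Proposition~\ref{count}(i) with $\cR=\{A_1\}$, and by the symmetry between $A_2$ and $B_2$, we may assume that there is a vertex $v\in Z(A_1,B_2)$. Moving $v$ gives $(d_1,d_2)=(0,1)$.

Proposition~\ref{count}(i) with $\cR=\{A_1,A_2\}$ gives a vertex $v'$ in $Z(A_2,V)$, $Z(A_2,A_2)$ or $Z(A_1,A_2)$. In the first case, moving $v$ and $v'$ reduces $\Phi$. In the second, moving $v$ makes $W_1$ even and $W_2$ odd. The same is true in the third case if $v'=v$. So assume that $v'\in Z(A_1,A_2)$ and $v'\ne v$.

If exactly one of $v,v'$ lies in $A_1$, move it to the class of the other. If neither lies in $A_1$, move both to $B_1$. After renaming the classes and the two vertices, we reach the following situation in every case:
\begin{center}
$(d_1,d_2)=(1,0)$, and there are distinct $z,z'\in A_1$ such that $z$ sees $A_2$ and $z'$ sees $B_2$.
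\end{center}
Then $\{z,z'\}$ is a handle of $W_2$. If $k=0$, Proposition~\ref{centre} shows that $H$ is Hamiltonian.

So let $k=1$. Then $H$ is $3$-connected. By considering a matching of size three leaving $V$, we find a handle $f\ne\{z,z'\}$ of $V$ which lies inside $W_1$ or inside $W_2+z'$. Consider the following four partitions $A,B,K$ of $W_1\cup W_2$.
\begin{center}
\begin{tabular}{l|l|l|l}
$A$ & $B$ & $K$ & some handles of $K$\\ \hline
$A_1$ & $B_1$ & $W_2$ & $\{z,z'\}$\\
$B_1$ & $A_1-z-z'$ & $W_2+z+z'$ & all pairs in $B_1$\\
$A_2+z'$ & $B_2$ & $W_1-z'$ & $\{z',a\}$ for $a\in A_2$\\
$B_2+z$ & $A_2$ & $W_1-z$ & $\{z,b\}$ for $b\in B_2$
\end{tabular}
\end{center}
In each row, $A$ is complete to $B$ and $|A|=|B|+1$. Also $K$ is an even piece (note that $zz'$ is an edge by (S2)), and it has a handle $e\ne f$ inside $A$. In some row we have $f\subseteq A\cup B$ and $f\not\subseteq B$. If $f\subseteq A$, apply Lemma~\ref{star}. Otherwise apply Proposition~\ref{centre} to $e$ and $f$. In both cases $H$ is Hamiltonian, a contradiction.
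\end{proof}

\section{(2,1) and (3,1): Several cliques and one bipartite block}\label{many}

We remain in the setting of Section~\ref{setting} and prove the following lemma.

\begin{lemma}\label{k1}
Suppose that there is a tame frame of type $(k,1)$, where either $k=2$ and $n\le4D$, or $k=3$ and $G$ is $3$-connected. Then there is a tame frame of type $(k-1,1)$ or $(k+1,0)$.
\end{lemma}

Given a vertex partition $A,B,K_1,\dots,K_k$, we write $U:=K_1\cup\dots\cup K_k$. The \emph{parts} are the sets $K_i$ and the singletons in $B$. An edge is \emph{extra} if it joins two different parts.

\subsection{Identifying the extremal structure}

The next lemma is only needed when $n=5D+1$.

\begin{lemma}\label{triangle}
Suppose that $H$ is $3$-connected and has a tame frame with classes $A$, $B=A^*$ and self-paired classes $K_1,K_2,K_3$. Suppose that $|A|=|B|+1$ and that $A$ is complete to $A\cup K_1$. Then the extra edges form a triangle with one vertex in each $K_i$.
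\end{lemma}

\begin{proof}
Put $M:=A\cup B\cup K_1$, and let $J$ be the set of extra edges inside $M$. Note that $\wt(f)\le-1$ for all $f\in J$.

\step{Claim}{Let $\cQ$ be a path system with at most four edges in the complete graph on $M$. Suppose that $\wt(\cQ)\le1$, or that $\wt(\cQ)=2$ and some path of $\cQ$ has exactly one end in $K_1$. Then $\cQ$ extends to a cycle with vertex set $M$ by adding edges of $H$.}
Let $t$ be the number of paths with exactly one end in $K_1$. Then $t\equiv\wt(\cQ)\pmod 2$. If $t$ is odd, add one edge between unused vertices of $A$ and $K_1$. If $t=0$, add two disjoint such edges. Now $t$ is even and positive, and $\wt(\cQ)\le2$.

Join the ends in $K_1$ of these $t$ paths in pairs. Route the first connection through all unused vertices of $K_1$ and all paths with both ends in $K_1$. Every vertex of $K_1$ now has degree two. Suppressing these vertices gives a path system on $A\cup B$ of the same weight. Add disjoint edges between unused vertices of $A$ until the weight is $2$, and apply Proposition~\ref{centre}. This proves the claim.

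\step{Case 1}{There is an edge between $K_2$ and $K_3$.}
We make $M$ into a piece. If $J\ne\emptyset$, its ports are its vertices. If $J=\emptyset$, they are $A$ and the vertices of $B\cup K_1$. Property (P2) is clear. To check (P1) for a pair $x,y$, apply the claim to $xy$, together with an edge of $J$ if $x,y\in A$.

Let $V$ be one of $K_2,K_3$ which has a neighbour in $M$, and apply Lemma~\ref{fan}. The port of size at least two must be $A$. So $J=\emptyset$, and $\Pi$ is a single vertex $y$ of the other clique. Let $p,q\in B\cup K_1$ be any neighbours of $u$ and $y$ respectively. The claim applies to the two handles in Lemma~\ref{fan}(iii), and gives a Hamilton cycle, unless $p=q\in K_1$. So by Lemma~\ref{fan}(i), the extra edges are exactly $pu$, $py$ and $uy$.

\step{Case 2}{There is no edge between $K_2$ and $K_3$.}
We show that this case cannot occur. Call two extra edges \emph{compatible} if they do not join the same two parts and have no common vertex in $U$.

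Suppose that no two extra edges are compatible. As $H-A$ has at most $|B|+1$ components, there are two extra edges which do not join the same two parts. They have the form $up,uq$ with $u\in U$. As $H-(A+u)$ has at most $|B|+2$ components, some extra edge $g$ avoids $u$. If $g$ joined the same parts as one of $up,uq$, it would be compatible with the other. So $g=pq$ and $p,q\in U$. Then $upq$ is a triangle meeting all three cliques, contrary to our assumption.

So there is a compatible pair $e,f$. Choose it so that the earliest possible of the following cases applies, up to the symmetry between $K_2$ and $K_3$. In each case we apply the claim to distinct handles of $K_2$ and $K_3$ together with some edges of $J$. This gives a Hamilton cycle. The handles are supplied by Proposition~\ref{handles}(iii).

\smallskip
(a) \emph{The edge $e$ joins $K_2$ to $p\in M$, and $f$ joins $K_3$ to $q\in M$.} Take a handle $\{q,q'\}$ of $K_3$. Take a different handle $\{p,p'\}$ of $K_2$, with $p'\ne q'$ if $q'\in A$. Their total weight is at most $2$. If it equals $2$, then $p,q\in K_1$ and $p',q'\in A$, and the two handles are disjoint.

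\smallskip
(b) \emph{Both $e$ and $f$ meet $K_2$.} Their other ends form a handle of $K_2$ of weight at most $-1$. Add a different handle of $K_3$.

\smallskip
(c) \emph{The edge $e$ joins $K_2$ to $p\in M$, and $f\in J$.} As (a) does not occur, every extra edge at $K_3$ contains $p$. So $K_3$ has a handle $g$ inside $A$. Take a handle $\{p,p'\}$ of $K_2$. As (b) does not occur, either $p'\in A$ or $p,p'\in K_1$. Thus $f$, $g$ and $pp'$ are distinct, and $f$ and $g$ are disjoint. So they form a path system of weight at most $2$. If the weight is $2$, then $p\in K_1$, $p'\in A$ and $f$ joins $B$ to $K_1-p$. In this case $f$ is a path of the system with exactly one end in $K_1$.

\smallskip
(d) \emph{Both $e$ and $f$ lie in $J$.} An extra edge at $K_2\cup K_3$ would be compatible with $e$ or $f$, so there is none. Take $e$, $f$ and distinct handles of $K_2$ and $K_3$, which lie inside $A$. The weight is at most $2$. If it equals $2$, then $e$ and $f$ are disjoint edges between $B$ and $K_1$.
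\end{proof}

\subsection{Proof of Lemma~\ref{k1}}

Let the classes be $A$, $B=A^*$ and $K_1,\dots,K_k$. We assume that no merge is possible in the frames considered, and derive a contradiction.

Since $A\cup B$ is not a clique, we may assume that $B$ is not a clique. By (S2), $B$ is not complete to any $K_i$. So by (S3), a set of $O(1)$ vertices covers all edges from $B$ to $B\cup U$. Move every vertex of $B\cup U$ which sees $B$ to $A$. At the same time, move every other vertex of $B$ which sees some $K_i$ to such a $K_i$. All these vertices lie in the cover, so the new frame is tame. By (S1), it has only $O(1)$ edges from $B$ to $B\cup U$.

Put $d:=|A|-|B|$. All but $O(1)$ vertices of $B$ have neighbourhood exactly $A$ in $H$. So the regularity of $G$ gives
\begin{equation}\label{weights}
|A|\ge D\quad\text{and}\quad e_G(A,A\cup U)=dD+O(1).
\end{equation}
In particular, $d\ge0$.

\step{Claim 1}{If $d\le1$, then $d=1$, $|A|=D$, and $A$ is complete to $A\cup K_i$ for some $i$.}
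In both cases of the lemma we have $n\le(k+2)D+k-2$. Hence
\[
|U|=n-2|A|+d\le k(D+1)-(2-d)-2(|A|-D).
\]
No two of the $K_i$ are complete to each other. So by (S3), a set $T\subseteq U$ of size $O(1)$ covers the edges between them. If $d=0$ or $|A|>D$, then Proposition~\ref{count}(ii) with $c=2$ contradicts~\eqref{weights}. So $d=1$ and $|A|=D$.

Now all but $O(1)$ of the $D-1$ vertices of $B$ are complete to $A$ in $G$. So in $G$ every vertex of $A$ has $O(1)$ neighbours in $U$. Suppose that $A$ is not complete to any $K_i$. By (S3), we can then enlarge $T$ by $O(1)$ vertices so that $e_G(U\setminus T,A\cup B)=O(1)$. This contradicts Proposition~\ref{count}(ii) with $c=1$. So $A$ is complete to some $K_i$, and then $A$ is a clique by (S2). This proves Claim~1.

\medskip
Choose distinct $b,b'\in B$ with neighbourhood $A$. By the maximality of $H$ and Lemma~\ref{fewbad}, there is a Hamilton path $P$ from $b$ to $b'$ with $O(1)$ bad edges. Call the components of $P-A$ \emph{segments}.

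\step{Claim 2}{We have $d\le k-1$. If $d=k-1$, then the segments are the vertices of $B$ together with $k$ paths $S_1,\dots,S_k$, in this order along $P$. Moreover, the cliques can then be numbered so that $S_i$ has two distinct ends, both in $K_i$.}
If $P$ had an edge $xx'$ inside $A$, then $bPxb'Px'b$ would be a Hamilton cycle. So there are $|A|+1$ segments. Suppose that two of them begin at $u,u'\in K_i$, in this order, and let $x,x'\in A$ be the preceding vertices. Then $bPxb'Pu'uPx'b$ is a Hamilton cycle. So at most one segment begins in each $K_i$, and by symmetry at most one ends there. Thus $|A|+1\le|B|+k$.

Suppose that equality holds. Then every vertex of $B$ both begins and ends a segment. Among the other segments $S_1,\dots,S_k$, exactly one begins and exactly one ends in each clique. Let $x_i,y_i\in A$ be the vertices immediately before and after $S_i$.

Suppose that $i<j$ and that $S_i$ ends in the clique in which $S_j$ begins. Then $x_iS_iS_jy_j$ is a path. Apply Proposition~\ref{centre} to $x_iy_j$, together with $x_ly_l$ if there is a third index $l$. This gives a Hamilton cycle. A permutation which increases no index is the identity, so each $S_i$ begins and ends in the same clique, which we call $K_i$.

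Finally, if $S_i$ were a single vertex, then the cycle $bPx_ib'Py_ib$ would miss only this vertex. This cycle has an edge inside $K_i$, into which the vertex could be inserted. This proves Claim~2.

\medskip
If $d=k-1$, let $p_i$ and $q_i$ be the first and last vertices of $S_i$. Then $e_i:=\{x_i,y_i\}$ is a handle of $K_i$. These handles are distinct and form a path system inside $A$.

\step{Case 1}{$k=2$.}
The two claims show that $d=1$ and that $A$ is complete to one of the cliques. So $H$ is Hamiltonian by Lemma~\ref{star}.

\step{Case 2}{$k=3$ and $d=2$.}
Since $H-A$ has at most $|B|+2$ components, there is an extra edge. If it lies inside $B$, add it to $e_1,e_2,e_3$. If it joins $B$ to $K_i$, use Proposition~\ref{handles}(ii) to replace one vertex of $e_i$ by a vertex of $B$. In both cases Proposition~\ref{centre} gives a Hamilton cycle. So every extra edge has the form $uw$ with $u\in K_i$, $w\in K_j$ and $i<j$. Let $l$ be the third index. By Proposition~\ref{centre}, it suffices to find a path with interior $K_i\cup K_j$ and ends in $A$, and a handle of $K_l$ inside $A$ which differs from this pair of ends.

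If $u\ne p_i$, there is such a path from $x_i$ to $x_j$ or $y_j$. If $w\ne q_j$, there is one from $x_i$ or $y_i$ to $y_j$. The pair of ends differs from $e_l$, since $S_i$ or $S_j$ lies between them on $P$. So all extra edges are among $p_1q_2$, $p_2q_3$ and $p_1q_3$. By $3$-connectivity, each of $K_1-p_1$ and $K_3-q_3$ has at least two neighbours in $A$.

If $p_1q_2$ is an edge, choose a neighbour $a\in A-x_2$ of $K_1-p_1$. There is a path from $a$ to $x_2$ with interior $K_1\cup K_2$, and $x_2\notin e_3$. The case of $p_2q_3$ is symmetric. If $p_1q_3$ is the only extra edge, choose distinct neighbours $a,a'\in A$ of $K_1-p_1$ and $K_3-q_3$ respectively. They are joined by a path with interior $K_1\cup K_3$. By Proposition~\ref{handles}(iii), $K_2$ has a handle other than $\{a,a'\}$, and this lies in $A$. So $H$ is Hamiltonian in each case.

\step{Case 3}{$k=3$ and $d\le1$.}
By Claim~1 and Lemma~\ref{triangle}, we have $|A|=D$ and $|B|=D-1$, and the extra edges form a triangle meeting each $K_i$. Hence $e_G(A,U)\le D|A|-D|B|=D$. As $|U|\le3D+2$, some $K_i$ has at most $D$ vertices. So at least $D$ edges of $G$ leave this clique, and at least $D-2$ of them go to $A$. Since $G$ is $3$-connected, each of the other two cliques sends at least two edges of $G$ to $A$. Thus $e_G(A,U)\ge D+2$, a contradiction.\qed

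\section{The proofs of Theorems~\ref{main}--\ref{alldeg}}\label{proofs}

We need one more published result.

\begin{theorem}[Bigalke and Jung~\cite{bj}]\label{bjthm}
A $1$-tough graph with connectivity $\kappa\ge3$ and independence number at most $\kappa+1$ is Hamiltonian or is the Petersen graph.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $G$ is a counterexample with $n$ large. Then we are in the setting of Section~\ref{setting}. By Lemma~\ref{fewblocks}, every tame frame has type $(4,0)$, $(5,0)$ or $(3,1)$. In a frame of type $(5,0)$ two classes can be merged, since otherwise (S3) and Proposition~\ref{count}(ii) would give edges leaving $U=V(G)$. Together with Lemma~\ref{k1}, this shows that there is a tame frame of type $(4,0)$. So $H$ has independence number at most four. By Theorem~\ref{bjthm}, $H$ is Hamiltonian, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twoconn}]
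Suppose that $G$ is not Hamiltonian. If $G$ is not $1$-tough, then by Proposition~\ref{auto} there are two vertices whose removal leaves at least three components. Hence $G\in\cE$.

Otherwise we are in the setting of Section~\ref{setting}, with $k+2\ell\le4$. By Lemma~\ref{fewblocks}, every tame frame has type $(3,0)$, $(4,0)$ or $(2,1)$. As above, Proposition~\ref{count}(ii) and Lemma~\ref{k1} give a tame frame of type $(3,0)$. Lemma~\ref{cliques} now shows that $H\in\cE$, and so $G\in\cE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alldeg}]
We may assume that $1/n\ll1/t\ll\eps\ll\alpha$, where $t$ is an integer.

(i) Take $H$ and a frame as in Corollary~\ref{structure}. Then $h$ is bounded in terms of $\alpha$. Let $X$ be the union of the covers given by (S3). Obtain $Y$ from $X$ by adding, for each $x\in X$, its neighbours in the classes which it does not see. By (S1), $|Y|$ is bounded in terms of $\alpha$. A vertex of $L\setminus Y$ is adjacent to precisely those other vertices which see $L$. So each set $L\setminus Y$ consists of pairwise twins. These sets and the singletons in $Y$ are as required.

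(ii) Call a paired partition $\cF'$ \emph{admissible} if its classes have size at least $2D/3$ and $m(\cF')\le5\sqrt\eps n$. For such a partition, we can decide in polynomial time whether $G+\cF'$ is Hamiltonian. Indeed, add edges as in Lemma~\ref{closure} until the graph is closed. Then reduce the imbalance as in Lemma~\ref{balance}, and repeat. This does not affect Hamiltonicity, and it ends with a frame for which $h$ is bounded in terms of $\alpha$. By Lemma~\ref{skeleton}, it then suffices to test all sets of at most $h$ edges.

We now construct, in polynomial time, a list of admissible partitions with the following property: if $G$ is not Hamiltonian, then $G+\cF'$ is not Hamiltonian for some $\cF'$ on the list. This suffices, since every $G+\cF'$ is Hamiltonian if $G$ is. We use exhaustive sampling, as in~\cite{akk}.

Run through all index sets of size at most $2/\alpha$ with an involution $i\mapsto i^*$, and all choices of a sequence $S_i$ of $t$ vertices for each index $i$. Put each vertex $v$ into a set $L_i'$, where $i$ is chosen so that $v$ has the most $G$-neighbours in $S_{i^*}$, counted with multiplicity. Then put each $v$ into a set $L_i''$, where $i$ is chosen so that $v$ has the most $G$-neighbours in $L'_{i^*}$. Add the partition $(L_i'')$ to the list if it is admissible.

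Suppose that $G$ is not Hamiltonian. Let $\cF=(L_i)$ be given by Theorem~\ref{klos}. Using Corollary~\ref{fill}, extend $G+\cF$ to an edge-maximal non-Hamiltonian graph $H$. Call a vertex \emph{typical} if it lies in at most $\sqrt\eps n$ bad edges of $G$. By (R2), all but at most $2\sqrt\eps n$ vertices are typical. In $G$, a typical vertex of $L_i$ is adjacent to a proportion at least $\alpha/2$ of $L_{i^*}$, and to a proportion at most $\alpha/4$ of any other class.

Choose the entries of each $S_i$ independently and uniformly from $L_i$. By Chebyshev's inequality, a typical vertex of $L_i$ is put into $L_i'$ with probability at least $1-\eps$. So for some choice of the $S_i$, the partitions $(L_i')$ and $(L_i)$ differ in at most $3\sqrt\eps n$ vertices. For this choice, every typical vertex of $L_i$ lies in $L_i''$. Hence $\cF':=(L_i'')$ is admissible. Moreover, every vertex of $L_i''$ has at least $\alpha D/2-3\sqrt\eps n>h(\cF)$ neighbours in $L_{i^*}$, and so sees $L_{i^*}$ in $H$ by (S1). By (S2), $\cF'$ is a frame of $H$. Thus $G+\cF'\subseteq H$ is not Hamiltonian, as required.
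\end{proof}

\end{document}
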